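# Complete Generalized Spectrum of a Periodic Piecewise Linear Intermittent Map for a Dense Class of Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized spectral decomposition of Tasaki and Gaspard for the piecewise linear Geisel–Nierwetberg–Zacherl map is extended from piecewise constant densities to a class that is dense in $L^2$. The decomposition converges in $L^1$, so observables need not be smooth. For every intermittency parameter $\beta>1$ and every wavenumber $0<|q|<\pi$, each polynomial degree is shown to contribute exactly two eigenvalues. Both are real, and the continuous spectrum carries no singular points. The same spectrum governs analytic densities to every exponential order. The hydrodynamic eigenvalue exists for all $\beta$. It tends to $1$ at long wavelengths exactly when $\beta\ge 3/2$, and at the threshold it obeys a $|q|^{2/3}$ law.

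*Keywords:* Frobenius–Perron operator, generalized spectral decomposition, intermittency, anomalous diffusion, polylogarithm

## 1. INTRODUCTION

Relaxation in uniformly chaotic systems is described by the Pollicott–Ruelle resonances, which are generalized eigenvalues of the Frobenius–Perron (FP) operator [2]. For simple piecewise linear maps they can be computed, because the operator is triangular on polynomials [3]. A marginal fixed point changes this picture by adding a continuous spectrum that reaches the unit circle.

Tasaki and Gaspard constructed the eigenfunctions of this continuous spectrum, first for a Pomeau–Manneville map [4] and then [1] for a piecewise linear version of the superdiffusive map of Geisel, Nierwetberg and Zacherl [5]. For each wavenumber they obtained two cuts and a dispersion function whose zeros are the eigenvalues. Two questions remained.

First, their densities are piecewise constant and are not dense in $L^2$, as they point out. The later work of Miyaguchi and Aizawa [6] has the same restriction. Second, the zeros at nonzero wavenumber were found only numerically, by Newton's method. Further zeros, complex or lying on the cuts, were not ruled out.

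For analytic maps with one marginal fixed point, Rugh [7] showed that the spectrum consists of $[0,1]$ and a point spectrum, which his theorem does not locate. The Farey map has been analyzed in detail by Isola and by Prellberg [8]. These works involve no wavenumber and only one cut.

Here we settle both questions for the map of Ref. [1].

- We determine all eigenvalues. They form two infinite real sequences, of which Ref. [1] saw the first members (Theorem 1).
- We prove an exact decomposition on a dense class of densities (Theorem 2).
- We show that analytic densities produce no further spectrum (Theorem 3).

The Laplace representation and contour deformation used below follow Ref. [1]. The use of polynomials follows Ref. [3], and the compactness argument for analytic densities follows the strategy of Ref. [7].

The main new step is a monotonicity property of the polylogarithm along its branch cut. Bakan, Ruscheweyh and Salinas [9] proved that the polylogarithm is starlike on discs and half-planes that contain the origin and avoid the cut. Our eigenvalues correspond to circles that cross the cut, where that theorem does not apply.

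Section 2 introduces the map and the densities. Section 3 locates the spectrum and derives the decomposition. Section 4 examines the dispersion relations, and Section 5 concludes.

## 2. The Map and a Dense Class of Densities

Fix $\beta>1$ and put
$$p_k=\frac{k^{-\beta}}{\zeta(\beta)},\qquad \tau_k=\sum_{j>k}p_j,\qquad I_k^-=[\tau_k/2,\tau_{k-1}/2],\qquad I_k^+=1-I_k^- .$$
The reduced map $\phi$ is affine and increasing on each cell. It sends $I_k^\pm$ onto $I_{k-1}^\pm$ for $k\ge2$, $I_1^-$ onto $[1/2,1]$, and $I_1^+$ onto $[0,1/2]$. The periodic map sends $n+y$ to $n\pm1+\phi(y)$ when $y\in I_k^\pm$.

With $\hat\rho(q,y)=\sum_n e^{inq}\rho(n+y)$, the FP operator $\hat P$ splits into operators $P_q$. The average of an observable $A$ with bounded transform is
$$(A,\hat P^t\rho)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\int_0^1 dy\,\hat A(q,y)^*\,P_q^t\hat\rho(q,y).\tag{1}$$
It therefore suffices to treat $0<|q|<\pi$, which we assume throughout.

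We represent a Fourier component by the pair $\rho_-(y)=\hat\rho(q,y/2)$, $\rho_+(y)=\hat\rho(q,1-y/2)$, with $y\in[0,1]$. The operator
$$T_kh(y)=p_k\,h\big(\tau_k+p_k(1-y)\big)$$
reads off the $k$th cell. The map $h\mapsto(T_kh)_{k\ge1}$ is an isometry of $L^1$ onto $\ell^1(L^1)$. Hence we can define operators $S$ and $E(u)$ by
$$T_kS=T_{k+1},\qquad T_kE(u)=e^{-ku}\qquad(\operatorname{Re}u>0).$$
They satisfy $SE(u)=e^{-u}E(u)$ and $\|E(u)\|=(e^{\operatorname{Re}u}-1)^{-1}$. For $\sigma=\pm$,
$$(P_q\rho)_\sigma=e^{i\sigma q}S\rho_\sigma+e^{-i\sigma q}T_1\rho_{-\sigma}.\tag{2}$$

The sequences $p_k$ and $\tau_k$ are the Laplace transforms, evaluated at $k$, of
$$f(u)=\frac{u^{\beta-1}}{\Gamma(\beta)\zeta(\beta)},\qquad f_1(u)=\frac{f(u)}{e^u-1}.$$
Let $\Pi_M$ be the space of polynomials of degree at most $M$. By the binomial theorem, on $\Pi_M$ we have
$$T_k=\int_0^\infty e^{-ku}\kappa(u)\,du,\qquad \kappa(u)y^n=\sum_{j=0}^n\binom nj\big(f^{*(j+1)}*f_1^{*(n-j)}\big)(u)\,(1-y)^j.\tag{3}$$

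The convolutions are holomorphic in the sector $\Sigma=\{|\arg u|<\pi/4\}$. There $|f|\le B|u|^{\beta-1}/\Gamma(\beta)$ and $|f_1|\le B|u|^{\beta-2}/\Gamma(\beta-1)$ for some constant $B$. Consequently
$$\big|f^{*(j+1)}*f_1^{*(n-j)}(u)\big|\le \frac{B^{n+1}|u|^{\beta-1+a}}{\Gamma(\beta+a)},\qquad a=n(\beta-1)+j.\tag{4}$$
For $u>0$ the matrix $\kappa(u)$ is triangular with nonzero diagonal, so it is invertible.

Let $\mathcal X_M$ be the set of pairs
$$\rho_\sigma=\int_0^\infty E(u)\,r_\sigma(u)\,du,\tag{5}$$
where $r_\sigma:\Sigma\to\Pi_M$ is holomorphic and $\|r_\sigma(u)\|\le C|u|^{\beta-1}(1+|u|)^N$ for some $C$ and $N$. This class has three properties.

- It contains every polynomial pair of degree at most $M$, with $r_\sigma=\kappa\rho_\sigma$.
- It is invariant under $P_q$, by (2).
- $\mathcal X_0$ contains the densities of Ref. [1], for which $r_\sigma(u)=f(u)\sum_l\rho_l^\sigma e^{-lu}$.

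In particular, $\bigcup_M\mathcal X_M$ covers every compactly supported density on $\mathbb R$ that is polynomial on each interval $[n/2,(n+1)/2]$. These are dense in $L^1(\mathbb R)$ and in $L^2(\mathbb R)$.

## 3. Evolution of Densities

### 3.1 The resolvent

Let $|z|>1$ and $w_\sigma=e^{i\sigma q}/z$. Define
$$V(w)=\sum_{j\ge0}w^jS^j,\qquad K(w)=wT_1V(w)=\sum_{k\ge1}w^kT_k .$$
On pairs, put
$$(\mathbf V\rho)_\sigma=V(w_\sigma)\rho_\sigma,\qquad (\mathbf K\rho)_\sigma=K(w_{-\sigma})\rho_{-\sigma},\qquad D=1-\mathbf K .$$
Equation (2) gives
$$(1-z^{-1}P_q)\mathbf V=D.\tag{6}$$
For $\rho\in\mathcal X_M$ we have $\mathbf K\rho\in\Pi_M^2$. The resolvent $R(z)=(z-P_q)^{-1}$ is therefore
$$R(z)\rho=z^{-1}\mathbf V(\rho+g),\qquad g=D^{-1}\mathbf K\rho\in\Pi_M^2 .\tag{7}$$

In the monomial basis $K(w)$ is triangular. Its diagonal entries are $(-1)^mZ_m(w)$, where
$$Z_m(w)=\sum_kp_k^{m+1}w^k=\frac{\mathrm{Li}_{(m+1)\beta}(w)}{\zeta(\beta)^{m+1}} .$$
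Hence, on $\Pi_M^2$,
$$\det D=\prod_{m=0}^M\Omega_m(q,z),\qquad \Omega_m=1-Z_m(w_+)Z_m(w_-).\tag{8}$$
The factor $\Omega_0$ is the dispersion function of Ref. [1].

### 3.2 Continuation into the unit disc

Let $\Psi$ be holomorphic on $\Sigma$, with values in a Banach space. Assume $\|\Psi(u)\|\le C|u|^{\delta-1}(1+|u|)^N$ for some $\delta>0$, and put
$$\mathcal C[\Psi](w)=\int_0^\infty\frac{\Psi(u)\,du}{e^u/w-1},\qquad w\notin[1,\infty).$$

For $w=e^\mu$ with $0\le\operatorname{Im}\mu\le\pi$, deform the path so that it follows $\arg u=-\pi/8$ down to $\operatorname{Im}u=-1$ and is horizontal afterwards. No pole is crossed. On the new path,
$$|e^{u-\mu}-1|\ge c\,\min(1,|u|+|\mu|)\,\max(1,|e^{u-\mu}|)$$
for some $c>0$. The mirror path serves for $-\pi\le\operatorname{Im}\mu\le0$. This bound and the residue theorem give three facts.

(a) $\mathcal C[\Psi]$ is continuous up to either side of $(1,\infty)$, and $\mathcal C[\Psi](e^x+i0)-\mathcal C[\Psi](e^x-i0)=2\pi i\Psi(x)$.

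(b) As $w\to\infty$, it grows at most like a power of $\log|w|$.

(c) As $w\to1$, it is $o(|w-1|^{-1})$. If $\delta>1$, it is continuous at $w=1$.

For a density of the form (5),
$$K(w)\rho_\sigma=\mathcal C[r_\sigma](w),\qquad V(w)\rho_\sigma=w^{-1}\mathcal C[e^uE\,r_\sigma](w).\tag{9}$$
Here $\delta=\beta$ in the first formula and $\delta=\beta-1$ in the second. Thus (7) continues meromorphically, as an $L^1$-valued function, to the complement of the cuts
$$C_q^\sigma=\{te^{i\sigma q}:0\le t\le1\}.$$
It remains to find the zeros of the $\Omega_m$, including any zeros of their boundary values.

### 3.3 The modulus of the polylogarithm

For $s>0$ and $\mu=x+i\theta$, write
$$L_s(\mu)=\mathrm{Li}_s(e^\mu)=\frac1{\Gamma(s)}\int_0^\infty\frac{u^{s-1}du}{e^{u-\mu}-1}.$$
On $\theta=0$ we take the limit from above. For $x>0$,
$$L_s(x)=\frac{\pi x^{s-1}}{\Gamma(s)}\,[Q_s(x)+i],\qquad Q_s(x)=\frac1\pi\,\mathrm{PV}\!\!\int_0^\infty\frac{x\,t^{s-1}\,dt}{e^{x(t-1)}-1}.$$
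Differentiation under the integral sign gives
$$\partial_xQ_s<0,\qquad \partial_sQ_s\ge\frac1\pi\int_0^1t^{s-1}\log\frac1t\,dt=\frac1{\pi s^2}.\tag{10}$$
The first inequality uses $e^v(1-v)<1$ for $v\ne0$. For the second, the differentiated integrand is positive, and $x/(1-e^{-x(1-t)})\ge1$ for $t<1$.

Now let $s>1$. The function $L_s$ has positive imaginary part for $0<\theta<\pi$, and it is continuous and nonzero on the closed strip. Write $\log L_s=\Lambda+i\Phi$ with $0\le\Phi\le\pi$.

We have $\Phi(x,\pi)=\pi$, while $\Phi(x,0)$ is nondecreasing and nonconstant by (10). The Poisson formula gives $\partial_x\Phi>0$ inside the strip. By the Cauchy–Riemann equations,
$$\partial_\theta\Lambda<0\qquad(0<\theta<\pi).\tag{11}$$
The integral for $L_s$ shows that $\Lambda(x,\pi)$ has a positive derivative and tends to $+\infty$ with $x$. Together with (11) and (b), this shows that $|\mathrm{Li}_s(w)|\to\infty$ uniformly as $w\to\infty$, and that $\Lambda=O(1+|x|)$.

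We shall prove the following property for every $s>1$:

> $(P_s)$ There is $x_s^*\ge0$ such that $|L_s(x)|\le\zeta(s)$ for $x\le x_s^*$, with equality at $x_s^*$, and $\frac{d}{dx}|L_s(x)|>0$ for $x>x_s^*$.

Its consequence for the strip comes from a reflection argument, as in the method of moving planes. The Poisson kernel $\mathcal P_\theta(y)=\sin\theta/[2\pi(\cosh y-\cos\theta)]$ is even and decreasing in $|y|$. Differentiating the Poisson formula for $\Lambda$ gives
$$\partial_x\Lambda(x,\theta)=\int_0^\infty\!\Big\{|\mathcal P_\theta'(y)|\,[\Lambda(x+y,0)-\Lambda(x-y,0)]+|\mathcal P_{\pi-\theta}'(y)|\,[\Lambda(x+y,\pi)-\Lambda(x-y,\pi)]\Big\}dy .$$
Under $(P_s)$ both brackets are positive for $x>x_s^*$. Hence
$$\partial_x\Lambda=\partial_\theta\Phi>0\qquad(x>x_s^*,\ 0<\theta\le\pi).\tag{12}$$

To prove $(P_s)$, put $\alpha=s-1$. Since $L_s'=L_\alpha$, the derivative of $|L_s(x)|$ at $x>0$ has the sign of
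$$J=1+Q_sQ_\alpha .$$
By (10), $J\le0$ is possible only if $Q_\alpha<0<Q_s$. We use the classical formulas [11]
$$Q_1=-\frac{\log(e^x-1)}\pi,\qquad \operatorname{Re}L_2=\frac{\pi^2}3-\frac{x^2}2-\mathrm{Li}_2(e^{-x}),\qquad \operatorname{Re}L_3=\frac{\pi^2x}3-\frac{x^3}6+\mathrm{Li}_3(e^{-x}).$$

**Range $2\le s\le3$.** If $Q_\alpha<0<Q_s$, then $Q_1<0$. Hence $x>\log2$, $|Q_1|<x/\pi$ and $\mathrm{Li}_3(e^{-x})<x$. It follows that
$$|Q_sQ_\alpha|\le|Q_1|\,Q_3<\frac23+\frac2{\pi^2}<1 ,$$
so $J>0$.

**Range $s>3$.** By induction, assume $(P_\alpha)$ with $x_\alpha^*=0$. We have
$$L_s(x)=L_s(x+i\pi)-i\int_0^\pi L_\alpha(x+i\theta)\,d\theta .$$
Writing $\Phi_\alpha$ for the argument of $L_\alpha$, we obtain
$$\operatorname{Re}\big[L_\alpha(x)\overline{L_s(x)}\big]=L_s(x+i\pi)\operatorname{Re}L_\alpha(x)+\int_0^\pi|L_\alpha(x)L_\alpha(x+i\theta)|\,\sin[\Phi_\alpha(x,\theta)-\Phi_\alpha(x,0)]\,d\theta .$$
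The integral is positive by (12). If $Q_\alpha<0$, the first term is a product of two negative numbers. Again $J>0$.

**Preparation for $1<s<2$.** Write $L_s(x)=H+iI$, so that $I=\pi x^\alpha/\Gamma(1+\alpha)$. Put $G=-Q_\alpha$ and $c=\cot\pi\alpha$. Then $H'=-GI'$ and $J=1-GH/I$.

Let $\omega(y)=1/y-1/(e^y-1)$. The identity $\mathrm{PV}\!\int_0^\infty u^{\alpha-1}(u-x)^{-1}du=-\pi c\,x^{\alpha-1}$ gives
$$H=\zeta(s)-cI-d,\qquad G=c+\frac{d'}{I'},\qquad d'(x)=\frac1{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}\omega(u-x)\,du .$$
Here $d(0)=0$ and $d'(0)=|\zeta(\alpha)|$.

The function $-\omega'$ is positive and has integral $1$. By the partial fraction expansion of $\coth$, it is at most $1/12$. Because $u^{\alpha-1}$ decreases, the integral for $d''$ is largest when this unit mass fills $[0,12]$. Thus
$$0<d''\le B_\alpha:=\frac{12^{\alpha-1}}{\Gamma(1+\alpha)},\qquad d\ge|\zeta(\alpha)|\,x,\qquad xd'-d\le\frac{B_\alpha x^2}2.\tag{13}$$

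We also use three standard bounds:

- $0.885<\Gamma\le1$ on $[1,2]$;
- $|\zeta(1/2)|<1.461$;
- $\zeta(v)\le(v-1)^{-1}+\frac12+\frac v{12}$ for $v>0$, $v\ne1$, from the Euler–Maclaurin formula.

Put $\epsilon=|\alpha-1/2|$.

**Range $3/2\le s<2$.** We may assume $G>0$ and $H>0$. By (10) and (13),
$$G\le-Q_{1/2}-\frac{2\epsilon}{\pi\alpha},\qquad -Q_{1/2}\le\sqrt x\,(0.825+0.185x).\tag{14}$$

First let $x\ge\log2$. The function $\operatorname{Re}L_2$ has maximum $\pi^2/4$, attained at $\log 2$, and is negative for $x>2.6$. Since $0<Q_s\le Q_2$, we have $x\le2.6$ and
$$GQ_s\le\frac\pi4\,\frac{0.825+0.185x}{\sqrt x}<0.91 .$$
The last step holds because the middle expression decreases on $[\log2,2.6]$.

Next let $x\le\log2$. Maximizing over $x$ gives $\sqrt x-x^\alpha\le\epsilon/(2\alpha)$. Then (14) yields
$$G\le0.96\,x^\alpha\le0.96\,I/\pi .$$
The maximum of $H$ occurs at the point $x_0\in[0,\log2]$ where $G$ vanishes, with $x_0=0$ if $\alpha=1/2$. There $x_0d'=-c\alpha I$, so (13) gives
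$$H\le\zeta(s)+\frac{\Gamma(2-\alpha)\sin\pi\epsilon}{\alpha}\,x_0^\alpha+\frac{B_\alpha x_0^2}2\le\frac{1+2.62\epsilon}{1/2+\epsilon}+\frac23+0.272<3.25 .$$
Hence $GH/I<3.12/\pi<1$. In both cases $J>0$.

**Range $1<s<3/2$.** Now $c=\tan\pi\epsilon\ge\pi\epsilon>0$. Since $J\to-\infty$ as $x\downarrow0$, the modulus first drops below $\zeta(s)$. It eventually tends to infinity. So it suffices to exclude a point $x>0$ at which
$$H^2+I^2\ge\zeta(s)^2\qquad\text{and}\qquad GH\ge I .$$

At such a point put $a=d/I$ and $b=c+a=(\zeta(s)-H)/I$. The two inequalities give $1-b^2\ge2bH/I\ge2b/G$. Therefore
$$b<1,\qquad \epsilon<1/4,\qquad G-2b>2b^3.\tag{15}$$

The convex function $12^{\alpha-1}/(2\pi\alpha)$ is below $1/10$ at both ends of $[1/4,1/2]$. Using $G=c+xd'/(\alpha I)$ and (13), we obtain
$$G-2b\le8\epsilon a-\pi\epsilon+x^{2-\alpha}/10.\tag{16}$$

Put $y=x^{1-\alpha}$. Since $|\zeta(\alpha)|\ge1.458-4\epsilon$, (13) also gives
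$$b\ge\pi\epsilon+(0.4-1.13\epsilon)\,y .$$
As $b<1$, this forces $y<2.5$, and then $b\ge0.4y$. Young's inequality gives $x^{2-\alpha}\le y^3+4\epsilon/3$. Thus (16) becomes
$$G-2b\le\tfrac{25}{16}b^3+8\epsilon\,(a-\tfrac38).$$
If $a>3/8$, the last term is at most
$$\tfrac8\pi\,c\,(a-\tfrac38)\le\tfrac2\pi(b-\tfrac38)^2\le\tfrac14b^3 ,$$
because $(b-3/8)^2/b^3$ increases on $[3/8,1]$. In either case $G-2b<2b^3$, which contradicts (15).

These four ranges establish the following.

**Lemma.** *Property $(P_s)$, and hence (12), holds for every $s>1$. Moreover, $x_s^*=0$ if and only if $s\ge3/2$.*

### 3.4 Zeros of the dispersion functions

Fix $m$ and let $s=(m+1)\beta$. Extend $\Lambda$ and $\Phi$ to $0\le\theta\le2\pi$ by reflection. The equation $\Omega_m=0$ reads
$$\mathrm{Li}_s(w_+)\,\mathrm{Li}_s(w_-)=\zeta(\beta)^{2m+2}.$$
Consider a solution with $|z|=e^{-x}$, allowing boundary values on the cuts.

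At least one of $w_\pm$ is off the positive axis. By (11), $|L_s(x)|>\zeta(\beta)^{m+1}\ge\zeta(s)$, and so $x>x_s^*$.

By (12), $\Phi(x,\cdot)$ is then strictly increasing on $[0,2\pi]$, with values in $(0,2\pi)$. The product above is positive, so $\mathrm{Li}_s(w_+)$ and $\mathrm{Li}_s(\overline{w_-})$ have the same argument. It follows that $w_+=\overline{w_-}$, which means that $z$ is real. In particular, no solution lies on a cut.

For $z=e^{-x}$ or $z=-e^{-x}$, the equation becomes
$$\Lambda(x,\theta)=(m+1)\log\zeta(\beta),\tag{17}$$
with $\theta=|q|$ or $\theta=\pi-|q|$ respectively. The left side is too small for $x\le x_s^*$. Beyond that point it increases to infinity with positive derivative. So (17) has a unique root $\gamma_m(\theta)>x_s^*$, and this root is simple.

By the implicit function theorem, $\gamma_m$ is real analytic on $(0,2\pi)$. By (11) and (12), it is strictly increasing on $(0,\pi)$.

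We next show that different branches meet only at isolated points. By analyticity, it suffices to separate them at $\theta=\pi$. Put $n_m(r)=-Z_m(-r)$, which increases in $r$ and equals $1$ at $r_m=e^{\gamma_m(\pi)}$.

Write $p_k=\int_0^1(1-t)t^{k-1}d\nu(t)$, where $\nu$ is the image of the probability measure $f_1(u)\,du$ under $t=e^{-u}$. With $l(t)=1-r+2rt$, summation and symmetry give
$$1-n_0(r)=\int\frac{l(t)\,d\nu(t)}{1+rt},\qquad 1-n_1(r)=\int\frac{l(t)}{1+rt}\left[\int\frac{1+rt}{1+rtt'}\,d\nu(t')\right]d\nu(t).$$
The bracket increases strictly with $t$. At $r=r_0$ the first integral vanishes and $l$ changes sign once, from negative to positive. Hence the second integral is positive, and $r_1>r_0$.

For the remaining branches we use a classical moment inequality [10]: if $h$ is log-concave and integrable on $(0,\infty)$, then $\Gamma(s)^{-1}\int_0^\infty u^{s-1}h(u)\,du$ is log-concave in $s>0$. Taking $h=(1+e^u/r)^{-1}$ gives $n_{m-1}n_{m+1}\le n_m^2$ for $m\ge1$. Evaluating at $r_m$ shows that $r_{m-1}<r_m$ implies $r_m<r_{m+1}$.

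**Theorem 1.** *For all $\beta>1$, $m\ge0$ and $0<|q|<\pi$, the function $\Omega_m(q,\cdot)$ has exactly two zeros off the cuts:*
$$\lambda_m^+(q)=e^{-\gamma_m(|q|)}\in(0,1),\qquad \lambda_m^-(q)=-e^{-\gamma_m(\pi-|q|)}\in(-1,0).$$
*Both zeros are simple. The boundary values on the cuts never vanish, including at $e^{\pm iq}$, and $|\Omega_m|\to\infty$ as $z\to0$. Two different branches coincide only at isolated values of $q$.*

We call $q$ *regular* if no two branches coincide there. All but countably many $q$ are regular.

### 3.5 Decomposition and generalized eigenfunctions

Let $\rho\in\mathcal X_M$. We start from
$$P_q^t\rho=\frac1{2\pi i}\oint z^tR(z)\rho\,dz,$$
taken over a circle of radius greater than $1$, and shrink the contour onto the poles and cuts.

By Theorem 1 and (b), $R(z)\rho$ grows at most like a power of $\log(1/|z|)$ at the origin. By Theorem 1 and (c), it is $o(|z-e^{\pm iq}|^{-1})$ at the outer ends of the cuts. Small circles around these three points therefore contribute nothing in the limit, for every $t\ge0$.

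**The cuts.** On $C_q^\sigma$ write $z=e^{i\sigma q-x}$. Mark the boundary values $w_\sigma=e^x+i0$ and $w_\sigma=e^x-i0$ by $\uparrow$ and $\downarrow$. Let $\iota_\sigma h$ be the pair whose component $\sigma$ is $h$ and whose other component is zero. Define
$$\widetilde F_\sigma(x)\rho=r_\sigma(x)+\kappa(x)g_\sigma^\downarrow\in\Pi_M,\tag{18}$$
$$F_\sigma(x)h=\iota_\sigma E(x)h+\mathbf V^\uparrow(D^\uparrow)^{-1}\iota_{-\sigma}h\qquad(h\in\Pi_M).\tag{19}$$

The identity $D(\rho+g)=\rho$ holds on both sides of the cut. From (a) and (9),
$$D^\uparrow(g^\uparrow-g^\downarrow)=2\pi i\,\iota_{-\sigma}\widetilde F_\sigma(x)\rho,\qquad (\mathbf V^\uparrow-\mathbf V^\downarrow)(\rho+g^\downarrow)=2\pi i\,\iota_\sigma E(x)\widetilde F_\sigma(x)\rho .$$
Substitution in (7) factorizes the jump of the resolvent:
$$z\,(R^\uparrow-R^\downarrow)\rho=2\pi i\,F_\sigma(x)\widetilde F_\sigma(x)\rho .\tag{20}$$
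The contour runs outward along the side $\uparrow$. The $L^1$ norm of (20) is $O(x^{\beta-2})$ as $x\to0$, and is $O(x^Ne^{-x})$ for some $N$ as $x\to\infty$. It is therefore integrable.

The factors in (20) are eigenfunctions. Equation (2) gives $(1-z^{-1}P_q)\iota_\sigma E(x)h=-\iota_{-\sigma}h$. Together with (6), this shows that
$$P_qF_\sigma(x)=z\,F_\sigma(x).$$

The map $F_\sigma(x)$ is injective. Indeed, suppose $F_\sigma(x)h=0$ and put $v=(D^\uparrow)^{-1}\iota_{-\sigma}h$. Applying $1-w_{-\sigma}S$ to component $-\sigma$ gives $v_{-\sigma}=0$. Then $v_\sigma=K(w_{-\sigma})v_{-\sigma}=0$, so $h=0$.

Taking the jump of $R(z)P_q\rho=zR(z)\rho-\rho$ now gives
$$\widetilde F_\sigma(x)P_q=z\,\widetilde F_\sigma(x).$$
For polynomial $\rho$ we have $\widetilde F_\sigma(x)\rho=\kappa(x)\,[(D^\downarrow)^{-1}\rho]_\sigma$. Hence $\widetilde F_\sigma(x)$ is onto $\Pi_M$, and the jump has rank exactly $M+1$.

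**The poles.** For regular $q$, each $\lambda=\lambda_m^\sigma(q)$ with $m\le M$ is a simple zero of $\det D$. Let $v$ and $\tilde v$ be right and left null vectors of $D(\lambda)$. The residue of $R(z)\rho$ is $F_m^\sigma\,(\widetilde F_m^\sigma,\rho)$, where
$$F_m^\sigma=\mathbf V(\lambda)v,\qquad (\widetilde F_m^\sigma,\rho)=\frac{\langle\tilde v,\mathbf K(\lambda)\rho\rangle}{\lambda\,\langle\tilde v,D'(\lambda)v\rangle}.\tag{21}$$
This residue is not identically zero, since $\mathbf V$ is injective and $\mathbf K(\lambda)v=v$. Equation (6) and the resolvent identity again give the right and left eigenvalue equations.

Collecting the contributions proves the main result.

**Theorem 2.** *Let $\beta>1$, let $q$ be regular, and let $\rho\in\mathcal X_M$. For every integer $t\ge0$,*
$$P_q^t\rho=\sum_{m=0}^M\sum_{\sigma=\pm}\lambda_m^\sigma(q)^t\,F_m^\sigma\,(\widetilde F_m^\sigma,\rho)+\sum_{\sigma=\pm}\int_0^\infty e^{(i\sigma q-x)t}\,F_\sigma(x)\widetilde F_\sigma(x)\rho\;dx .\tag{22}$$
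*The integrals converge absolutely in $L^1$. The factors are the right and left eigenfunctions (18), (19) and (21). All $2(M+1)$ eigenvalues occur, and each cut has multiplicity $M+1$.*

*For the remaining $q$ with $0<|q|<\pi$, the same formula holds with the first sum replaced by the residues of $z^tR(z)\rho$ at the points $\lambda_m^\sigma(q)$, $m\le M$.*

The case $t=0$ is the completeness relation. Inserting the right side of (22) in (1) gives the evolution of averages, with no differentiability condition on the observable.

### 3.6 Analytic densities

We now check that no spectrum is lost by restricting the degree. Suppose $\rho_\pm$ are holomorphic near $[0,1]$. Let $W$ and $W'$ be the complex neighborhoods of $[0,1]$ of radii $\eta$ and $\eta/p_1$. Write $\mathcal A(W)$ for the Banach space of functions holomorphic in $W$ and continuous on its closure. Choose $\eta$ so that $\rho_\pm\in\mathcal A(W)$.

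Each $T_k$ maps $\mathcal A(W)$ boundedly into $\mathcal A(W')$. Insert in (4) the bounds $v^a\le\Gamma(a+1)e^v$ and $\Gamma(a+\beta)\ge\Gamma(\beta)\Gamma(a+1)$. For every $\vartheta\ge1$ this gives
$$\|\kappa(u)y^n\|_{\mathcal A(W')}\le C\,|u|^{\beta-1}e^{\vartheta|u|}\,(B'\vartheta^{1-\beta})^n ,$$
with $B'$ independent of $\vartheta$ and $n$.

The Taylor coefficients at $0$ of $h\in\mathcal A(W)$ are at most $\|h\|\eta^{-n}$. For large $\vartheta$, therefore, $\kappa(u)$ extends termwise to an operator $\mathcal A(W)\to\mathcal A(W')$ of norm $O(|u|^{\beta-1}e^{\vartheta|u|})$. The first formula in (3) then holds on $\mathcal A(W)$ for all $k\ge k_0$, for a sufficiently large $k_0\ge2\vartheta$.

With $\kappa_0=e^{-k_0u}\kappa$, we obtain
$$K(w)=\sum_{k=1}^{k_0}w^kT_k+w^{k_0}\mathcal C[\kappa_0](w),\qquad V(w)=\sum_{j<k_0}w^jS^j+w^{k_0-1}\mathcal C[e^uE\kappa_0](w).$$
These operators satisfy (c) and have the same jumps as before. The inclusion $\mathcal A(W')\subset\mathcal A(W)$ is compact. Hence $D$ is a Fredholm operator of index zero on $\mathcal A(W)^2$, and so are its boundary values.

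If no $\Omega_m(q,z)$ vanishes, the range of $D$ contains all polynomial pairs, by (8). These are dense, because $W$ is convex, so $D$ is invertible. By Theorem 1 and the analytic Fredholm theorem, $D^{-1}$ is meromorphic off the cuts, with poles only at the $\lambda_m^\pm$. It is also continuous up to the cuts, away from the origin.

The Laurent coefficients of $D^{-1}$ are bounded operators, so they are determined by their action on polynomials. For regular $q$ the poles are therefore simple and of rank one. Section 4.4 shows that $\lambda_m^\pm\to0$. Stopping the contour deformation at $|z|=r$ gives the following.

**Theorem 3.** *Let $q$ be regular and let $\rho_\pm$ be holomorphic near $[0,1]$. If $r\in(0,1)$ is not the modulus of any $\lambda_m^\pm(q)$, then, in $L^1$,*
$$P_q^t\rho=\sum_{|\lambda_m^\sigma|>r}(\lambda_m^\sigma)^t\,F_m^\sigma\,(\widetilde F_m^\sigma,\rho)+\sum_{\sigma=\pm}\int_0^{\log(1/r)}e^{(i\sigma q-x)t}\,F_\sigma(x)\widetilde F_\sigma(x)\rho\;dx+O(r^t).$$
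*Here (18) and (19) are understood on $\mathcal A(W)$, with $r_\sigma=\kappa\rho_\sigma$.*

## 4. Dispersion Relations

The hydrodynamic branch is $\lambda_0^+(q)$. By Section 3.4 it decreases strictly with $|q|$. Letting $\theta\downarrow0$ in (17) and using $(P_\beta)$ gives
$$\lim_{q\to0}\lambda_0^+(q)=e^{-x_\beta^*}.\tag{23}$$
Every other branch has a limit of modulus less than $1$. For $\lambda_m^-$ this follows from $\gamma_m(\pi)>0$. For $\lambda_m^+$ with $m\ge1$ it follows from $\zeta(\beta)^{m+1}>\zeta((m+1)\beta)$.

### 4.1 The range $\beta>3/2$

Here $x_\beta^*=0$, so $\lambda_0^+\to1$. This is the branch whose diffusive, Lévy and linear forms at small $q$ were calculated in Ref. [1]. Theorem 1 shows that it persists as a real simple zero for all $0<|q|<\pi$.

### 4.2 The threshold $\beta=3/2$

Again $x_\beta^*=0$. We use the expansion [11]
$$L_{3/2}(\mu)=\zeta(\tfrac32)-2\sqrt\pi\,(-\mu)^{1/2}+\zeta(\tfrac12)\,\mu+O(\mu^2)$$
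at $\mu=\gamma_0+i|q|$. Write $(-\mu)^{1/2}=a-ib$ with $a,b>0$, so that $\gamma_0=b^2-a^2$ and $|q|=2ab$. The condition $|L_{3/2}(\mu)|=\zeta(3/2)$ becomes
$$2\sqrt\pi\,\zeta(\tfrac32)\,a=2\pi|\mu|+\zeta(\tfrac32)\zeta(\tfrac12)\,\gamma_0+O(|\mu|^{3/2}).$$
Thus $a=O(|\mu|)$, and $b^2\sim|\mu|\sim\gamma_0$. Substitution in $|q|=2ab$ gives
$$1-\lambda_0^+(q)\sim\left[\frac{\sqrt\pi\,\zeta(3/2)}{2\pi+\zeta(3/2)\,\zeta(1/2)}\right]^{2/3}|q|^{2/3}\qquad(q\to0).\tag{24}$$

### 4.3 The range $1<\beta<3/2$

Now $x_\beta^*>0$. By (23), the branch ends strictly inside the unit disc, at the unique point $z\in(0,1)$ where $|\mathrm{Li}_\beta(z^{-1}+i0)|=\zeta(\beta)$.

In Ref. [1], an approximation near $z=1$ gave no solution for $\beta\le3/2$. Together with an unsuccessful numerical search at $\beta=1.1$, this was read as the absence of the eigenvalue. The eigenvalue in fact exists throughout. At $\beta=3/2$ it follows (24), and below the threshold it is detached from $1$.

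### 4.4 High branches

Fix $0<\theta\le\pi$. The inequality $|te^{-i\theta}-1|\ge(1+t)\sin(\theta/2)$ and (11) give
$$0\le\Lambda(x,\theta)-\Lambda(x,\pi)\le-\log\sin(\theta/2),$$
uniformly in $s$. Laplace's method, applied to the positive integral for $|L_s(x+i\pi)|$, yields
$$\lim_{s\to\infty}\frac{\Lambda(ks,\theta)}s=\sup_{v>0}\{1+\log v-(v-k)_+\}=\begin{cases}k,&0<k\le1,\\ 1+\log k,&k\ge1.\end{cases}$$
This limit is continuous and strictly increasing in $k$. Comparison with (17) therefore gives, for every $0<|q|<\pi$,
$$\lim_{m\to\infty}\frac{-\log|\lambda_m^\pm(q)|}{m}=\begin{cases}\log\zeta(\beta),&\zeta(\beta)\le e^\beta,\\[2pt] (\beta/e)\,\zeta(\beta)^{1/\beta},&\zeta(\beta)\ge e^\beta.\end{cases}\tag{25}$$
The first rate is the logarithm of the largest slope of the map. For $\beta$ close to $1$, the eigenvalues decay faster than that slope alone would give.

## 5. CONCLUSIONS

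For the piecewise linear Geisel–Nierwetberg–Zacherl map, the generalized spectrum at wavenumber $0<|q|<\pi$ consists of two cuts and two real sequences $\lambda_m^\pm(q)$ tending to zero. The corresponding eigenfunctions give an exact, $L^1$-convergent decomposition on a dense class of densities. For analytic densities they give an expansion to every exponential order.

The decomposition of Tasaki and Gaspard is the sector $M=0$. In that sector, their numerical evidence about the eigenvalues is now replaced by a proof for every $\beta>1$. The threshold $\beta=3/2$ is the order below which the modulus of the polylogarithm ceases to be monotone along its cut.

Three matters are not decided here. We have not determined whether non-regular wavenumbers actually occur. We make no claim that the sum over all $m$ converges for a general analytic density. Finally, the reality of the eigenvalues rests on the factorization (8), which is not available for the nonlinear map.
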